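\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}

\title{Eigenvalue asymptotics for deep neural kernels\\ with smooth activations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We find the exact eigenvalue asymptotics of the neural tangent kernel and the
Gaussian process kernel of a fully connected network on the sphere, at every
depth, for the activations tanh, sigmoid, softplus, SiLU, Mish and GELU.
For the first five, the eigenvalue of degree $k$ is equivalent to
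$Ck^{a}\exp(-bk^{2/3})$ with explicit constants. Depth enters $b$ only through
the largest mean square slope of a hidden layer. This identifies the
reproducing kernel Hilbert spaces. For tanh, all depths give the same space if
and only if the network is in the ordered phase or on the edge of chaos.
For GELU the decay is geometric, and every new layer enlarges the space.
\\[2mm]
{\it Keywords}: neural tangent kernel, spherical harmonics, Hermite
coefficients, subexponential tails, random sums, Gevrey classes.
\end{abstract}

\section{Introduction}

Call a power series $F(t)=\sum f_nt^n$ {\it positive} if $f_n\ge0$ and
$0<F(1)<\infty$. Equip the unit sphere of ${\bf R}^d$, $d\ge2$, with the uniform
probability measure. The kernel $F(\langle x,y\rangle)$ multiplies spherical
harmonics of degree $k$ by a number $\lambda_k(F)\ge0$. Its reproducing kernel
Hilbert space is
\[
\cH(F)=\Big\{u=\sum_k u_k:\ \sum_k\|u_k\|_2^2/\lambda_k(F)<\infty\Big\},
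\]
where $u_k$ is the component of degree $k$, and $u_k=0$ if $\lambda_k(F)=0$.

Two kernels of this form describe a fully connected network of infinite width.
Fix an activation $\varphi$, a weight variance $\alpha>0$ and a bias variance
$\beta\ge0$. Put $\Sigma_0(t)=\Theta_0(t)=\alpha t+\beta$,
$q_\ell=\Sigma_\ell(1)$ and
\begin{equation}\label{rec}
\begin{gathered}
\Sigma_{\ell+1}(t)=\alpha\E\varphi(U)\varphi(V)+\beta,\qquad
D_\ell(t)=\alpha\E\varphi'(U)\varphi'(V),\\
\Theta_{\ell+1}=\Sigma_{\ell+1}+\Theta_\ell D_\ell,
\end{gathered}
\end{equation}
where $(U,V)$ is centred Gaussian with variances $q_\ell$ and covariance
$\Sigma_\ell(t)$. For a network with $L$ hidden layers, $\Sigma_L$ is the
covariance at initialization and $\Theta_L$ is the neural tangent kernel, which
governs training by gradient descent \cite{DFS,JGH,Lee}. A central result about
these kernels says that, for activations of finite smoothness, depth does not
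change the space.

\begin{Theorem}[\cite{BB,CX} for ReLU, \cite{HS} in general]\label{known}
Let $\beta>0$. Let $\varphi$ be smooth with polynomially bounded derivatives on
each open half-line, and let its first derivative to jump at $0$ have order $s$,
$1\le s<\infty$. Then $\lambda_k(\Theta_L)\asymp k^{-(d+2s-2)}$ for every
$L\ge1$.
\end{Theorem}

The case $s=\infty$ includes tanh, sigmoid, softplus, SiLU, Mish and GELU, and
much less is known about it. Bietti and Bach \cite{BB} and Holzm\"uller and
Sch\"olpple \cite{HS} show that the eigenvalues decay faster than any power.
This neither identifies the space nor decides whether it depends on $L$. For
tanh with one hidden layer, Murray {\it et al.} \cite[Lemma 3.2, Corollary 4.7]{M}
bound $\lambda_k$ from above by a power of $k$ times $e^{-a\sqrt k}$. They point
to the difficulty of deeper networks and list the role of depth as a question
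for future work. Azevedo and Menegatto \cite{AM} and Scetbon and Harchaoui
\cite{SH} estimate eigenvalues from given Taylor coefficients, with polynomial,
geometric or faster decay. Liang and Tran-Bach \cite{LT} relate the recursion
for $\Sigma_\ell$ to a branching process, and Di Lillo {\it et al.} \cite{DL}
study the spectrum as $L\to\infty$.

Here we determine the asymptotics of the eigenvalues, and hence the spaces, for
all six activations and all depths. Let $Z$ be standard normal and put
\begin{equation}\label{slopes}
\chi_\ell=\alpha\E\varphi'(\sqrt{q_\ell}Z)^2,\qquad
g_\ell=\alpha\chi_0\cdots\chi_{\ell-1},\qquad
G_L=\max_{0\le\ell<L}g_\ell .
\end{equation}
Thus $g_\ell=\Sigma_\ell'(1)$ is the mean square slope, along a great circle, of
the input to a neuron in hidden layer $\ell+1$. For tanh and $\beta>0$, for
instance, we prove that
\[
\lambda_k(\Theta_L)\sim C\,k^{(7-2d)/3}
\exp\Big\{-\frac32\Big(\frac{\pi^2k^2}{G_L}\Big)^{1/3}\Big\}
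\quad\mbox{as }k\to\infty,
\]
with an explicit $C$. Here $\sim$ means that the ratio tends to $1$. It follows
that the conclusion ``deep equals shallow'' holds on one side of the order--chaos
boundary of \cite{P,S} and fails on the other. Each layer replaces a random
variable by a random sum with a subexponential tail, and the proof shows that
this tail is produced by one large value in a layer where $g_\ell$ is maximal.

Section \ref{Series} treats products and compositions of series with tails of
order $x^\gamma e^{-c\sqrt x}$, and Section \ref{Sphere} passes from tails to
eigenvalues. Section \ref{Sufficient} gives a sufficient condition for an
activation to produce such tails. The main result is Theorem \ref{main} in
Section \ref{Deep}. Its consequences for the role of depth are in Section
\ref{Chaos}, and GELU is treated in Section \ref{GELU}.

\section{Series with semiexponential tails}\label{Series}

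Fix $c>0$ and $\gamma\in{\bf R}$. Write $T(x)=x^\gamma e^{-c\sqrt x}$ and
$\overline F(x)=\sum_{n>x}f_n$.

\begin{Definition}
A positive series $F$ belongs to $\cW(c,\gamma)$ if the limit
$[F]=\lim_{x\to\infty}\overline F(x)/T(x)$ exists and is finite. The value
$[F]=0$ is allowed.
\end{Definition}

We use two properties of $T$. As $x\to\infty$, locally uniformly in $u$,
\begin{equation}\label{T1}
T(x+u\sqrt x)/T(x)\to e^{-cu/2},
\end{equation}
and, since $\sqrt x-\sqrt{x-y}\le y/\sqrt x$,
\begin{equation}\label{T2}
T(x-y)\le 2^{|\gamma|}\,T(x)\,e^{cy/\sqrt x}\quad\mbox{for }0\le y\le x/2 .
\end{equation}
Note also that $\sum_{n>x}nf_n=x\overline F(x)+\int_x^\infty\overline F(y)dy$.
Therefore
\begin{equation}\label{der}
\overline F(x)\sim AT(x),\ A>0,\quad\mbox{implies}\quad
\overline{F'}(x)\sim AxT(x).
\end{equation}

Let $\xi_1,\xi_2,\ldots$ be independent non-negative random variables with
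$\P(\xi_i>x)\le CT(x)$ for all $i$ and all $x\ge1$. Put
$S_n=\xi_1+\cdots+\xi_n$. Integration by parts gives a constant $R$ such that
\begin{equation}\label{trunc}
\E\{e^{c\sqrt{\xi_i}};\ \xi_i\le x\}\le x^R\quad\mbox{for }x\ge2 .
\end{equation}

\begin{Lemma}\label{few}
As $x\to\infty$, uniformly in $n\le x^{1/8}$,
\[
\P(S_n>x)\le\sum_{i\le n}\P(\xi_i>x-x^{1/3})+o(T(x)).
\]
\end{Lemma}

\begin{proof}
Put $u=x^{1/3}$ and let $x$ be large. The concave function $\sum\sqrt{z_i}$
attains its minimum over the polytope $\{0\le z_i\le x-u,\ \sum z_i=x\}$ at a
vertex. The non-zero coordinates of any vertex are $x-u$ and $u$. Hence, if
$S_n>x$ and all $\xi_i\le x-u$, then
\[
\sum\sqrt{\xi_i}\ge\sqrt{x-u}+\sqrt u\ge\sqrt x-1+x^{1/6}.
\]
By (\ref{trunc}) and Markov's inequality, this event has probability at most
$x^{Rn}\exp\{-c(\sqrt x-1+x^{1/6})\}=o(T(x))$.
\end{proof}

For fixed $n$, Bonferroni's inequality gives the matching lower bound
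$\sum_i\P(\xi_i>x)-O(T(x)^2)$. We recover the usual convolution rule for
subexponential tails; see, e.g., \cite[Proposition 3]{AFK}.

\begin{Corollary}\label{product}
If $F,Q\in\cW(c,\gamma)$, then $FQ\in\cW(c,\gamma)$ and
$[FQ]=[F]Q(1)+F(1)[Q]$.
\end{Corollary}

From now on the $\xi_i$ are copies of a variable $\xi$ with mean $m>0$ and
variance $v$. The next bound uses the standard truncation method \cite{N}.

\begin{Lemma}\label{many}
Put $\theta(y)=c/\sqrt y-(R+2)y^{-1}\log y$. There is $C_0$ such that, for all
large $y$, all $0\le\theta\le\theta(y)$ and all $n$,
\[
\P(S_n-mn>y)\le n\P(\xi>y)+\exp\{-\theta y+C_0n\theta^2\}.
\]
\end{Lemma}

\begin{proof}
For $z\le y/4$ we have $\theta(y)z\le c\sqrt z/2$. On $[y/4,y]$ the convex
function $\theta(y)z-c\sqrt z$ is at most $-(R+2)\log y$, because this holds at
both endpoints when $y$ is large. By (\ref{trunc}),
\[
\E\{(\xi-m)^2e^{\theta(y)\xi};\ \xi\le y\}
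\le\E(\xi-m)^2e^{c\sqrt\xi/2}+1=:2C_0<\infty .
\]
Now use $e^z\le1+z+z^2e^{\max(z,0)}/2$ and $\E\{\xi-m;\ \xi\le y\}\le0$. They give
$\E\{e^{\theta(\xi-m)};\ \xi\le y\}\le1+C_0\theta^2$. Apply Markov's inequality on
the event that all $\xi_i\le y$.
\end{proof}

\begin{Proposition}\label{compose}
Let $H\in\cW(c,\gamma)$ be a probability generating function with mean $m>0$ and
variance $v$. Let $F$ be a positive series such that
$\overline F(x/m)/T(x)\to A\in[0,\infty)$. Then $F\circ H\in\cW(c,\gamma)$ and
\[
[F\circ H]=F'(1)[H]+A\exp\{c^2v/8m\}.
\]
\end{Proposition}

\begin{proof}
We may assume $F(1)=1$. Let $\xi$ have generating function $H$, and let $N$ be
independent of the $\xi_i$ with generating function $F$. Then
\[
\overline{F\circ H}(x)=\sum_n\P(N=n)\P(S_n>x).
\]
By (\ref{T1}), also $\P(mN\ge x)/T(x)\to A$. Fix an integer $K\ge1$, put
$y=x-mn$, and split the sum into four parts $I_1,\ldots,I_4$.

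{\it The range $n\le x^{1/8}$.} Lemma \ref{few} gives
$\limsup I_1/T(x)\le\E N\cdot[H]$. Corollary \ref{product} and Fatou's lemma give
the reverse bound for the lower limit.

{\it The range $n>x^{1/8}$, $y\ge x^{3/4}$.} By Lemma \ref{many} with
$\theta=\theta(y)$, there is $R_1$ such that each term is at most
\[
x^{R_1}\exp\{-c\sqrt{mn}-c\sqrt y+C_0c^2n/y\}.
\]
We have $\sqrt{mn}+\sqrt y\ge\sqrt x+\frac12\sqrt{\min(mn,y)}$. If $mn\le y$, then
$n/y\le1/m$ and $\sqrt{mn}\ge\sqrt m\,x^{1/16}$. If $mn>y$, then
$n/y\le x^{1/4}/m$ and $\sqrt y\ge x^{3/8}$. In both cases the term is at most
$\exp\{-c\sqrt x-\delta x^{1/16}\}$ for some $\delta>0$ and all large $x$. There
are at most $x/m$ terms, so $I_2=o(T(x))$.

{\it The range $K\sqrt x\le y<x^{3/4}$.} For large $x$ we may take
$\theta=2c/\sqrt x$ in Lemma \ref{many}, and then $n\theta^2\le4c^2/m$. Moreover
$n\P(\xi>y)\le e^{-c\sqrt y/2}\le e^{-2cy/\sqrt x}$, because
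$\sqrt x\le y<x^{3/4}$. Hence $\P(S_n>x)\le C_1e^{-2cy/\sqrt x}$. Group the terms
according to the integer part $j\ge K$ of $y/\sqrt x$. By (\ref{T2}), group $j$
carries probability at most
\[
\P(mN\ge x-(j+1)\sqrt x)\le C_2T(x)e^{cj}.
\]
Thus $I_3\le C_3e^{-cK}T(x)$, with $C_3$ independent of $K$.

{\it The range $y<K\sqrt x$.} Put $\nu(x)=\min\{n:S_n>x\}$ and
$Y_x=(m\nu(x)-x)/\sqrt x$. By the central limit theorem for renewal processes,
$Y_x$ converges in law to a centred normal variable $Y$ with variance $v/m$
($Y=0$ if $v=0$). We have
\[
I_4=\P(mN\ge x+Y_x\sqrt x,\ mN>x-K\sqrt x),
\]
and $Y_x$ is independent of $N$. Given $Y_x=u$, the conditional probability
divided by $T(x)$ is bounded uniformly in $u$. By (\ref{T1}) it tends to
$Ae^{-c\max(u,-K)/2}$ locally uniformly in $u$. Therefore
$I_4/T(x)\to A\,\E e^{-c\max(Y,-K)/2}$.

Let $K\to\infty$ and use $\E e^{-cY/2}=\exp\{c^2v/8m\}$.
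\end{proof}

\begin{Remark}
Both terms in Proposition \ref{compose} are familiar from the theory of random
sums. When $N$ has an exponential moment only the first occurs; see, e.g.,
\cite[Theorem 2]{AFK}. For heavy-tailed $N$ see \cite{DFK}, and for the
generations of a branching process see \cite{DKW}. The Gaussian correction that
appears at the threshold $e^{-c\sqrt x}$ is studied in \cite{AKS,FK}. We have
included a proof because we need both terms together, exactly at this threshold.
\end{Remark}

\section{Eigenvalues on the sphere}\label{Sphere}

Let $b_n(k)$ be the probability that a simple random walk started at $0$ is at
$k$ after $n$ steps. The formulas of Funk--Hecke and Rodrigues give
\begin{equation}\label{FH}
\lambda_k(F)=\sum_nf_n\mu_k(n),\qquad
\mu_k(n)=\frac{\Gamma(d/2)\,\Gamma(\frac{n+k}2+1)}{\Gamma(\frac{n+k+d}2)}\,b_n(k).
\end{equation}
This is the formula of \cite{AM}, rewritten with the duplication formula. Note
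that $\mu_k(n)>0$ exactly when $n\ge k$ and $n-k$ is even. Put
\begin{equation}\label{Lam}
\Lambda_k(c,\gamma)=\Gamma(d/2)\,2^{d/2-1}\sqrt{c/3}\;e^{-c^2/12}
\Big(\frac{k^2}c\Big)^{(4\gamma-2d+3)/6}
\exp\Big\{-\frac32(ck)^{2/3}\Big\}.
\end{equation}

\begin{Proposition}\label{eigen}
Let $F\in\cW(c,\gamma)$ and $[F]>0$. Then, as $k\to\infty$,
\[
\lambda_k(F)+\lambda_{k+1}(F)\sim2[F]\Lambda_k(c,\gamma).
\]
If in addition $\sum_{n>x}(-1)^nf_n=o(T(x))$, then
$\lambda_k(F)\sim[F]\Lambda_k(c,\gamma)$.
\end{Proposition}

\begin{proof}
Put
\[
W_k(x)=x^{-(d-1)/2}e^{-k^2/2x},\qquad x_k=(k^2/c)^{2/3},\qquad
J_k=\{x:|x/x_k-1|\le k^{-1/4}\}.
\]
By Stirling's formula, for $u=k/n\le1/2$ and $n-k$ even,
\[
b_n(k)=(1+O(1/n))\sqrt{\frac2{\pi n(1-u^2)}}\;e^{-nI(u)},\qquad
I(u)=\frac{u^2}2+\frac{u^4}{12}+\cdots,
\]
and all Taylor coefficients of $I$ are non-negative. For $u>1/2$ we use
$b_n(k)\le e^{-nI(u)}$ and $I(u)\ge u^2/2+1/192$. Hence, for $j=k$ and $j=k+1$, we
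have $\mu_j(n)\le CW_k(n)$ for all $n\ge1$. On $J_k$ we have
$k^4/n^3\to c^2$ and $k^6/n^5\to0$. So, uniformly in $n\in J_k$ with $n-j$ even,
\begin{equation}\label{stir}
\mu_j(n)\sim C_*W_k(n),\qquad
C_*=\Gamma(d/2)\,2^{(d-1)/2}\pi^{-1/2}e^{-c^2/12}.
\end{equation}

For $x=sx_k$,
\[
\frac{k^2}{2x}+c\sqrt x=c\sqrt{x_k}\,\Big(\frac1{2s}+\sqrt s\Big).
\]
The function in brackets decreases for $s<1$ and increases for $s>1$. At $s=1$ it
has value $3/2$ and second derivative $3/4$. Put
\[
M_k=\sqrt{2\pi c/3}\;x_k^{\gamma-d/2+3/4}\exp\{-\tfrac32c\sqrt{x_k}\},
\]
so that $C_*M_k=2\Lambda_k(c,\gamma)$. Outside the interior of $J_k$, the quantity
$k^2/2x+c\sqrt x$ exceeds its minimum by at least $\delta k^{1/6}$, for some
$\delta>0$. For $x>16x_k$ it is at least $2c\sqrt{x_k}+c\sqrt x/2$. Since
$f_n=O(T(n))$, the terms with $n\notin J_k$ contribute $o(M_k)$ to $\lambda_k(F)$
and to $\lambda_{k+1}(F)$.

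Now let $(e_n)$ be any real sequence with $\sum_{n>x}e_n=(B+o(1))T(x)$. We sum by
parts over $J_k$. The boundary terms are $o(M_k)$ by the preceding paragraph, and
$W_k'\sim cW_k/(2\sqrt{x_k})$ uniformly on $J_k$. Laplace's method gives
\begin{align*}
\sum_{n\in J_k}e_nW_k(n)
&=(B+o(1))\frac c{2\sqrt{x_k}}\int_{J_k}T(x)W_k(x)\,dx+o(M_k)\\
&=(B+o(1))M_k .
\end{align*}
In view of (\ref{stir}), the choice $e_n=f_n$ proves the first assertion. Under
the additional hypothesis, the choice $e_n=(-1)^nf_n$ gives
$\lambda_k(F)-\lambda_{k+1}(F)=o(M_k)$, which proves the second.
\end{proof}

The next lemma will show that a bias removes the dependence on parity.

\begin{Lemma}\label{parity}
Let $F\in\cW(c,\gamma)$ have the form $F(t)=Q(1-\rho+\rho t)$, where $Q$ is a
positive series and $0<\rho<1$. Then $\sum_{n>x}(-1)^nf_n=o(T(x))$.
\end{Lemma}

\begin{proof}
Put $j=\lfloor x\rfloor+1$, and let $(\pi_n)$ be the binomial distribution with
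parameters $N$ and $\rho$. We claim that
\[
\Big|\sum_{n\ge j}(-1)^n\pi_n\Big|\le\pi_j+|1-2\rho|^j .
\]
This is clear if $\pi_n$ is non-increasing for $n\ge j$. Otherwise $N\ge j$ and,
by unimodality, $\pi_n$ is non-decreasing for $n\le j$. Then the alternating sum
over $n<j$ is at most $\pi_j$ in modulus, while the full alternating sum equals
$(1-2\rho)^N$. This proves the claim.

Sum over $N$ with the coefficients of $Q$ as weights. We obtain the bound
$f_j+Q(1)|1-2\rho|^j$, and $f_j=\overline F(x)-\overline F(x+1)=o(T(x))$.
\end{proof}

\section{Sufficient conditions on the activation}\label{Sufficient}

Let $h_n$ be the Hermite polynomials, orthonormal with respect to the law of $Z$.
Write $a_n(\psi,q)=\E\psi(\sqrt qZ)h_n(Z)$.

\begin{Definition}
Let $\varphi$ be continuously differentiable, with $\varphi'$ polynomially
bounded. We say that $\varphi$ is of {\it type} $(\tau,\gamma)$, where $\tau>0$, if
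for every $q>0$ there is $A(q)\in(0,\infty)$ such that
\[
\sum_{n>x}a_n(\varphi,q)^2\sim A(q)\,x^\gamma e^{-2\tau\sqrt{x/q}}
\quad\mbox{as }x\to\infty .
\]
\end{Definition}

That the complex singularities of a function control its Hermite coefficients
goes back to Hille \cite{H}; see also Boyd \cite{Bo}. We need the following form
of this principle.

\begin{Proposition}\label{poles}
Let $\varphi$ be real and smooth, and let $0<\tau<\tau'$. Assume that, for some
$r\ge0$, the derivative $\varphi^{(r)}$ is meromorphic near the strip
$|{\rm Im}\,z|\le\tau'$ and polynomially bounded in it as $|z|\to\infty$. Assume
that its only poles in the strip are $z_0=x_0+i\tau$ and $\overline z_0$, with
leading term $\kappa(z-z_0)^{-p}$ at $z_0$. Then $\varphi$ is of type
$(\tau,\gamma)$ with $\gamma=p-1-r$ and
\[
A(q)=\frac{\sqrt{2\pi}\,|\kappa|^2}{\tau\,((p-1)!)^2}\;
q^{-\gamma-1/2}\,e^{(\tau^2-x_0^2)/2q}.
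\]
\end{Proposition}

\begin{proof}
For ${\rm Im}\,z>0$ put $\zeta=z/\sqrt q$. We have
\[
(y-z)^{-p}=\frac{i^p}{(p-1)!}\int_0^\infty s^{p-1}e^{-is(y-z)}ds,\qquad
\E e^{-iuZ}h_n(Z)=\frac{(-iu)^ne^{-u^2/2}}{\sqrt{n!}} .
\]
Therefore
\begin{equation}\label{pole1}
a_n((\cdot-z)^{-p},q)=\frac{i^{p-n}q^{-p/2}}{(p-1)!\sqrt{n!}}
\int_0^\infty u^{n+p-1}e^{-u^2/2+i\zeta u}\,du .
\end{equation}
Substitute $u=\sqrt n+y$. The ratio of $u^ne^{-u^2/2}$ to $(n/e)^{n/2}$ tends to
$e^{-y^2}$ and is at most $e^{-y^2/2}$. By dominated convergence and Stirling's
formula,
\begin{equation}\label{pole2}
a_n((\cdot-z)^{-p},q)\sim\frac{i^{p-n}q^{-p/2}}{(p-1)!}\Big(\frac\pi2\Big)^{1/4}
n^{p/2-3/4}\,e^{i\zeta\sqrt n-\zeta^2/4}.
\end{equation}

Subtract from $\psi=\varphi^{(r)}$ its principal parts at $z_0$ and
$\overline z_0$. For a large integer $j$, the remainder equals
$(z-2i\tau')^j\psi_1(z)$, where $\psi_1$ is holomorphic in the strip and
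$O((1+|z|)^{-2})$ there. By Cauchy's formula, $\psi_1$ is an integrable
superposition of the functions $(\cdot-z)^{-1}$ with $|{\rm Im}\,z|=\tau'$. By
(\ref{pole1}) and complex conjugation, the coefficients of all these functions
are bounded in modulus by those for $z=i\tau'$. So (\ref{pole2}) gives
$a_n(\psi_1,q)=O(e^{-\tau'\sqrt{n/q}})$. Since
$yh_n(y)=\sqrt{n+1}\,h_{n+1}(y)+\sqrt n\,h_{n-1}(y)$, the factor $(z-2i\tau')^j$
costs only a power of $n$. The remainder is therefore negligible, and so are the
poles of order less than $p$. Thus
\[
a_n(\psi,q)=\Big(2\,{\rm Re}\,\big\{\omega\,i^{-n}e^{ix_0\sqrt{n/q}}\big\}+o(1)\Big)
n^{p/2-3/4}e^{-\tau\sqrt{n/q}},
\]
where $\omega$ does not depend on $n$ and
\[
|\omega|^2=\sqrt{\pi/2}\;|\kappa|^2q^{-p}e^{(\tau^2-x_0^2)/2q}/((p-1)!)^2 .
\]

Gaussian integration by parts gives
$a_n(\psi,q)=q^{-r/2}\sqrt{(n+r)!/n!}\;a_{n+r}(\varphi,q)$. In passing from $n$ to
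$n+1$, the phase above changes by $-\pi/2+o(1)$. Hence
\[
a_n(\varphi,q)^2+a_{n+1}(\varphi,q)^2\sim
4|\omega|^2q^r\,n^{\gamma-1/2}e^{-2\tau\sqrt{n/q}} .
\]
Summation over $n>x$ yields $A(q)=2|\omega|^2q^{r+1/2}/\tau$, as claimed.
\end{proof}

\begin{Example}\label{list}
Proposition \ref{poles} applies, with $p=1$, to the following activations.
\[
\begin{array}{l|l|c|c|c|c}
&\varphi(x)&r&x_0&\tau&\gamma\\ \hline
\mbox{tanh}&\tanh x&0&0&\pi/2&0\\
\mbox{sigmoid}&1/(1+e^{-x})&0&0&\pi&0\\
\mbox{SiLU}&x/(1+e^{-x})&0&0&\pi&0\\
\mbox{Mish}&x\tanh\log(1+e^x)&0&\frac12\log2&3\pi/4&0\\
\mbox{softplus}&\log(1+e^x)&1&0&\pi&-1\\
\mbox{arctan}&\arctan x&1&0&1&-1
\end{array}
\]
For Mish, write $\varphi(x)=x\,((1+e^x)^2-1)/((1+e^x)^2+1)$. The poles are the
solutions of $e^z=-1\pm i$.
\end{Example}

\section{Kernels of deep networks}\label{Deep}

Put $F_\ell(s)=\beta+\alpha\sum_na_n(\varphi,q_\ell)^2s^n$ and
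$H_\ell=\Sigma_\ell/q_\ell$. By Mehler's formula and Gaussian integration by parts
(see \cite{DFS}), the recursion (\ref{rec}) reads
\begin{equation}\label{mehler}
\Sigma_{\ell+1}=F_\ell\circ H_\ell,\qquad D_\ell=(F_\ell'\circ H_\ell)/q_\ell .
\end{equation}
In particular, all these series are positive and $F_\ell'(1)=q_\ell\chi_\ell$. The
series $H_\ell$ is a probability generating function with mean
$m_\ell=g_\ell/q_\ell$. For $\varphi$ of type $(\tau,\gamma)$ define
\[
E_\ell=\alpha A(q_\ell)\,m_\ell^{-\gamma}
\exp\Big\{\frac{\tau^2(\Sigma_\ell''(1)+g_\ell)}{2g_\ell^2}
-\frac{\tau^2}{2q_\ell}\Big\},
\]
\[
B_L=\sum_{\ell<L:\,g_\ell=G_L}\frac{g_L}{g_{\ell+1}}\,E_\ell,\qquad
B_L^*=\sum_{\ell<L:\,g_\ell=G_L}\frac{g_L\,\Theta_\ell(1)}{g_\ell\,g_{\ell+1}}\,E_\ell .
\]

\begin{Theorem}\label{main}
Let $\varphi$ be of type $(\tau,\gamma)$, let $L\ge1$, and put
$c_L=2\tau/\sqrt{G_L}$. Let $\Lambda_k$ be given by {\rm(\ref{Lam})}.

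{\rm(i)} If $\beta>0$, then, as $k\to\infty$,
\begin{equation}\label{answer}
\lambda_k(\Sigma_L)\sim B_L\,\Lambda_k(c_L,\gamma),\qquad
\lambda_k(\Theta_L)\sim B_L^*\,\Lambda_k(c_L,\gamma+1).
\end{equation}

{\rm(ii)} If $\beta=0$, then {\rm(\ref{answer})} holds with $\lambda_k$ replaced by
$(\lambda_k+\lambda_{k+1})/2$. If moreover $\varphi$ is odd, then $\lambda_k=0$ for
even $k$, and {\rm(\ref{answer})} holds along odd $k$ with the right sides doubled.
\end{Theorem}

\begin{proof}
Fix $c=c_L$. Write $[\,\cdot\,]$ for the limit in $\cW(c,\gamma)$ and
$[\,\cdot\,]^*$ for the limit in $\cW(c,\gamma+1)$. Put $\varepsilon_\ell=1$ if
$g_\ell=G_L$, and $\varepsilon_\ell=0$ otherwise. We show by induction on
$\ell\le L$ that $\Sigma_\ell\in\cW(c,\gamma)$ and $\Theta_\ell\in\cW(c,\gamma+1)$.
For $\ell=0$ both series are polynomials, and both limits vanish.

Let $\ell<L$. Since $m_\ell q_\ell=g_\ell\le G_L$,
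\[
\overline{F_\ell}(x/m_\ell)\sim\alpha A(q_\ell)m_\ell^{-\gamma}x^\gamma
e^{-2\tau\sqrt{x/g_\ell}}
=\big(\varepsilon_\ell\,\alpha A(q_\ell)m_\ell^{-\gamma}+o(1)\big)T(x).
\]
The variance of $H_\ell$ is $v_\ell=\Sigma_\ell''(1)/q_\ell+m_\ell-m_\ell^2$. If
$\varepsilon_\ell=1$, then $c^2=4\tau^2/g_\ell$, and $c^2v_\ell/8m_\ell$ is the
exponent in the definition of $E_\ell$. By (\ref{mehler}) and Proposition
\ref{compose},
\[
[\Sigma_{\ell+1}]=\chi_\ell[\Sigma_\ell]+\varepsilon_\ell E_\ell .
\]

Next apply Proposition \ref{compose} in the class $\cW(c,\gamma+1)$ to
$F_\ell'/q_\ell$ and $H_\ell$. Here $[H_\ell]^*=0$. By (\ref{der}), the tail of the
outer series at $x/m_\ell$ gains the factor $x/(m_\ell q_\ell)=x/g_\ell$. Thus
$[D_\ell]^*=\varepsilon_\ell E_\ell/g_\ell$. Since $[\Sigma_{\ell+1}]^*=0$ and
$D_\ell(1)=\chi_\ell$, Corollary \ref{product} gives
\[
[\Theta_{\ell+1}]^*=\chi_\ell[\Theta_\ell]^*
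+\varepsilon_\ell\,\Theta_\ell(1)E_\ell/g_\ell .
\]
This completes the induction. As $\chi_{\ell+1}\cdots\chi_{L-1}=g_L/g_{\ell+1}$, the
two recursions yield $[\Sigma_L]=B_L$ and $[\Theta_L]^*=B_L^*$. These numbers are
positive, because $\varepsilon_\ell=1$ for at least one $\ell<L$.

By (\ref{rec}) and (\ref{mehler}), both $\Sigma_L$ and $\Theta_L$ are positive series
in the variable $H_0(t)=1-\rho+\rho t$, where $\rho=\alpha/(\alpha+\beta)$. If
$\beta>0$, then Lemma \ref{parity} and Proposition \ref{eigen} prove (i). The first
part of Proposition \ref{eigen} proves the first assertion of (ii). If $\beta=0$
and $\varphi$ is odd, then all $\Sigma_\ell$ and $\Theta_\ell$ are odd, and the rest
of (ii) follows from (\ref{FH}).
\end{proof}

The kernels are not polynomials. For $\beta>0$ all their Taylor coefficients are
therefore positive, and so are all their eigenvalues, by (\ref{FH}). For $\beta=0$
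and odd $\varphi$, all eigenvalues of odd degree are positive. This gives the
following description of the spaces.

\begin{Corollary}\label{rkhs}
Let $\varphi$ be of type $(\tau,\gamma)$ and $\beta>0$. Then $\cH(\Theta_L)$ consists
of the functions $u$ with
\[
\sum_k(1+k)^{(2d-4\gamma-7)/3}
\exp\Big\{\frac32\Big(\frac{4\tau^2k^2}{G_L}\Big)^{1/3}\Big\}\|u_k\|_2^2<\infty .
\]
The space $\cH(\Sigma_L)$ is obtained by replacing $7$ with $3$. For either kernel,
the space at depth $L+1$ equals that at depth $L$ if $g_L\le G_L$, and is strictly
larger if $g_L>G_L$. For $\beta=0$ and odd $\varphi$, the same holds within the odd
functions.
\end{Corollary}

\section{Order and chaos}\label{Chaos}

Let $\mathcal G$ be the class of functions on the sphere with
$\|u_k\|_2=O(e^{-\delta k^{2/3}})$ for some $\delta>0$. This is the Gevrey class of
order $3/2$. In the next three statements we assume that either $\beta>0$, or
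$\beta=0$ and $\varphi$ is odd. In the second case $\mathcal G$ is restricted to odd
functions. We write $\cH_L$ for either $\cH(\Theta_L)$ or $\cH(\Sigma_L)$. From
Corollary \ref{rkhs} and (\ref{slopes}) we read off the following.

\begin{Corollary}\label{phases}
Let $\varphi$ be of type $(\tau,\gamma)$.

{\rm(i)} If $\chi_\ell\le1$ for all $\ell$, then $\cH_L=\cH_1$ for all $L$.

{\rm(ii)} If $\limsup\chi_\ell<1$, then $\cH_L$ is the same for all large $L$.

{\rm(iii)} If $\liminf\chi_\ell>1$, then $\cH_L\subsetneq\cH_{L+1}$ for all large $L$,
and $\bigcup_L\cH_L=\mathcal G$.
\end{Corollary}

\begin{Example}
Case (i) holds for the sigmoid when $\alpha\le16$, since $|\varphi'|\le1/4$. It holds
for softplus when $\alpha\le2$, since $\varphi'(x)^2+\varphi'(-x)^2\le1$.
\end{Example}

For tanh there is a complete dichotomy. The limit $\chi_*$ below is the parameter
of Poole {\it et al.} \cite{P} and Schoenholz {\it et al.} \cite{S}. In their
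terminology, $\chi_*<1$ is the ordered phase, $\chi_*=1$ the edge of chaos, and
$\chi_*>1$ the chaotic phase.

\begin{Theorem}\label{tanh}
Let $\varphi=\tanh$, $\alpha>0$ and $\beta\ge0$. The limit $\chi_*=\lim\chi_\ell$
exists.

{\rm(i)} If $\chi_*\le1$, then $\cH_L=\cH_1$ for all $L$.

{\rm(ii)} If $\chi_*>1$ and $L_0=\min\{\ell:g_\ell>\alpha\}$, then
\[
\cH_1=\cdots=\cH_{L_0}\subsetneq\cH_{L_0+1}\subsetneq\cH_{L_0+2}\subsetneq\cdots,
\qquad\bigcup_L\cH_L=\mathcal G .
\]

For $\beta=0$, case {\rm(ii)} occurs if and only if $\alpha>1$.
\end{Theorem}

\begin{proof}
The map $q\mapsto\alpha\E\tanh^2(\sqrt qZ)+\beta$ is increasing, and
$q_1<\alpha+\beta=q_0$. So $q_\ell$ decreases to a fixed point $q_*\ge0$. The function
$q\mapsto\alpha\E\cosh^{-4}(\sqrt qZ)$ is decreasing, so $\chi_\ell$ increases to its
value $\chi_*$ at $q_*$. Assertion (i) now follows from Corollary \ref{phases}(i).

If $\chi_*>1$, then $g_\ell\to\infty$ and $L_0<\infty$. By the definition of $L_0$ we
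have $\chi_{L_0-1}>1$, so $g_\ell$ increases strictly from $\ell=L_0-1$ on. Corollary
\ref{rkhs} gives (ii).

Let $\beta=0$. Always $\chi_*\le\alpha$, with equality if $q_*=0$. If $q_*>0$, then
$a_0(\varphi,q_*)=0$ and $\varphi$ is not linear, so
\[
q_*\chi_*=\alpha\sum_nn\,a_n(\varphi,q_*)^2>\alpha\sum_na_n(\varphi,q_*)^2=q_* .
\]
Hence $\chi_*>1$ exactly when $\alpha>1$.
\end{proof}

When the variance is the same in all layers, the effect of depth in the chaotic
phase requires no assumption on singularities. This setting includes the
normalization $\alpha=1$, $\beta=0$, $\E\varphi(Z)^2=1$ of \cite{BB,DFS}.

\begin{Proposition}\label{general}
Let $\varphi$ be smooth and not a polynomial, with all derivatives polynomially
bounded. Let $\beta\ge0$, $q_1=q_0$ and $\chi_0>1$. Then, for every $L\ge1$,
$\cH(\Sigma_{L+1})\not\subset\cH(\Sigma_L)$ and
$\cH(\Theta_{L+1})\not\subset\cH(\Theta_L)$.
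\end{Proposition}

\begin{proof}
Put $f=F_0/q_0$, so that $f(1)=1$ and $f'(1)=\chi_0$. All derivatives of $f$ at $1$ are
finite and positive. Regard the kernels as series in $s=H_0(t)$. Then
\[
\Sigma_{L+1}=\Sigma_L\circ f,\qquad
\Theta_{L+1}=\Theta_L\circ f+\Sigma_0D_0\cdots D_L .
\]
Write $Q_L$ for either kernel. The chain rule gives
\begin{equation}\label{chain}
Q_{L+1}^{(j)}(1)\ge\chi_0^{\,j}\,Q_L^{(j)}(1),\qquad 0<Q_L^{(j)}(1)<\infty ,
\end{equation}
for all $j$. The same holds for derivatives in $t$, since $H_0$ is affine.

Let $P_k$ be the polynomial for which $P_k(\langle x,y\rangle)$ is the kernel of the
projection onto harmonics of degree $k$. Its zeros lie in $(-1,1)$ and $P_k(1)>0$, so
$P_k^{(j)}(1)\ge0$. Expanding each monomial, we obtain
$Q^{(j)}(1)=\sum_k\lambda_k(Q)P_k^{(j)}(1)$ for every positive series $Q$. If
$\cH(Q_{L+1})\subset\cH(Q_L)$, then $\lambda_k(Q_{L+1})\le C\lambda_k(Q_L)$ for all $k$,
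by the closed graph theorem. Then $Q_{L+1}^{(j)}(1)\le CQ_L^{(j)}(1)$ for all $j$,
which contradicts (\ref{chain}).
\end{proof}

\section{The GELU activation}\label{GELU}

The function $\varphi(x)=x\P(Z\le x)$ is entire, and its Hermite coefficients decay
geometrically. Here classical singularity analysis takes the place of Section
\ref{Series}.

\begin{Theorem}\label{gelu}
Let $\varphi$ be GELU and $\beta>0$. The equations $\Sigma_{L-1}(t_L)=1+q_{L-1}$
define numbers $t_1>t_2>\cdots>1$. Put $\rho_L=t_L+\sqrt{t_L^2-1}$. There are positive
constants $C_L$ and $C_L^*$ such that, as $k\to\infty$,
\[
\lambda_k(\Sigma_L)\sim C_L\,k^{(1-d)/2}\rho_L^{-k},\qquad
\lambda_k(\Theta_L)\sim C_L^*\,k^{(3-d)/2}\rho_L^{-k}.
\]
In particular, both spaces grow strictly with every layer, for every $\alpha>0$.
\end{Theorem}

\begin{proof}
For variances $q$ and covariance $s$, the expectation $\E\varphi(U)\varphi(V)$ equals
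(see \cite{Ts})
\[
\Psi_q(s)=\frac s4+\frac s{2\pi}\arcsin\frac s{1+q}
+\frac{q^2+s^2(1-q)/(1+q)}{2\pi\sqrt{(1+q)^2-s^2}} .
\]
By (\ref{mehler}), $\Sigma_{\ell+1}=\beta+\alpha\Psi_{q_\ell}\circ\Sigma_\ell$ and
$D_\ell=\alpha\Psi'_{q_\ell}\circ\Sigma_\ell$. The function $\Psi_q$ is holomorphic off
the rays $\pm[1+q,\infty)$, and the last numerator equals $1$ at $s=1+q$. So, as
$s\to1+q$, the functions $\Psi_q$ and $\Psi_q'$ are equivalent to positive multiples
of $(1+q-s)^{-1/2}$ and $(1+q-s)^{-3/2}$.

Put $t_0=\infty$. Suppose that $\Sigma_\ell$ and $\Theta_\ell$ are holomorphic for
$|t|<t_\ell$, and that $\Sigma_\ell(t)\to\infty$ as $t\uparrow t_\ell$. Since
$\Sigma_\ell(1)=q_\ell$, there is a unique $t_{\ell+1}\in(1,t_\ell)$ with
$\Sigma_\ell(t_{\ell+1})=1+q_\ell$. The constant and linear coefficients of
$\Sigma_\ell$ are positive because $\beta>0$. Hence $|\Sigma_\ell(t)|<1+q_\ell$ at all
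other points of the disc $|t|\le t_{\ell+1}$. Also $\Sigma_\ell'(t_{\ell+1})>0$.

It follows that $\Sigma_{\ell+1}$ and $\Theta_{\ell+1}$ extend to a slightly larger disc
slit along $[t_{\ell+1},\infty)$. At $t_{\ell+1}$ they are equivalent to positive
multiples of $(t_{\ell+1}-t)^{-1/2}$ and $(t_{\ell+1}-t)^{-3/2}$. This completes the
induction. By the transfer theorem \cite[Corollary VI.1]{FS}, the Taylor
coefficients of $\Sigma_L$ and $\Theta_L$ are equivalent to positive multiples of
$n^at_L^{-n}$, with $a=-1/2$ and $a=1/2$ respectively.

For the simple random walk,
\[
\sum_nb_n(k)z^n=\frac1{\sqrt{1-z^2}}\Big(\frac{1-\sqrt{1-z^2}}z\Big)^k .
\]
At $z=1/t_L$ this is a constant times $\rho_L^{-k}$. The formula also shows that the
weights $b_n(k)t_L^{-n}$, once normalized, give the law of a variable $N_k\ge k$ which
is the sum of $k$ i.i.d.\ variables and one further independent variable, all with
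exponential moments. So $N_k/k$ converges in $L^2$ to a positive constant. By
(\ref{FH}), $\lambda_k$ is equivalent to a positive multiple of
\[
\rho_L^{-k}\,\E\,N_k^a(N_k+k)^{1-d/2},
\]
and hence of $k^{a+1-d/2}\rho_L^{-k}$. Finally, all eigenvalues are positive and
$\rho_L$ decreases strictly in $L$, which gives the last assertion.
\end{proof}

\end{document}
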